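\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The optimal degree of nilpotent coset complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Congruence KMS complexes of type $A_n$ are $n$-dimensional $\lambda$-local spectral expanders of degree about $(1/\lambda)^{n(n+1)}$. The quadratic exponent limits their use in theoretical computer science, and it is natural to ask whether a better choice of groups would reduce it.

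We show that it would not. Every large split coset complex with nilpotent vertex stabilizers, a class that contains all KMS and Kaufman--Oppenheim complexes, has degree at least $(1/\lambda)^{n(n-1)}$. This determines the optimal exponent in the class, including its leading constant. The same method gives a sharp finiteness theorem for groups: a group generated by $n+1$ subgroups, any $n$ of which generate a $p$-group of order less than $p^{n(n+1)/2}$, is finite. It also gives the sharp exponent $n(n+1)/2$ for complexes defined by irreducible algebraic varieties, where no symmetry is assumed.
\end{abstract}

\section{Introduction}

The \emph{degree} of a pure $n$-dimensional simplicial complex is the largest number of $n$-simplices that contain a given vertex. High-dimensional expanders of bounded degree serve as sparse substitutes for the complete complex, for instance in agreement tests and PCPs \cite{DK,BMVY}, and the degree is the price of the substitution. Bounded-degree coboundary expanders are now known in every dimension \cite{OAI}, so one would like to know how small this price can be.

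The standard constructions pay the same price. Ramanujan complexes \cite{LSV}, the Kaufman--Oppenheim complexes \cite{KO} and the classical KMS complexes of Grave de Peralta and Valentiner-Branth \cite{GV} have degree $q^{\Theta(n^2)}$ and local spectral expansion about $q^{-1/2}$. Oppenheim and Valentiner-Branth \cite{OV} proved that classical congruence KMS complexes are coboundary expanders with non-Abelian coefficients. Dikstein, Oppenheim and Valentiner-Branth \cite{DOV} proved swap coboundary expansion in type $A_n$, again with degree $q^{O(n^2)}$. In the other direction, Dikstein and Hopkins \cite{DH} gave super-exponential lower bounds on the degree under additional regularity assumptions.

Coset complexes look like a promising place to search for a smaller degree, because the construction is very flexible. One may change the root system \cite{OP,GV} or the ring \cite{Li}, or start from any finite $p$-groups that fit together. We prove that this flexibility does not help. The class that we consider is the following.

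\begin{definition}\label{def:main}
Let $X$ be a finite pure $n$-dimensional $(n+1)$-partite complex in which every link of dimension at least $1$, including $X$ itself, is connected. We call $X$ a \emph{nilpotent coset complex} if some group $G$ of type-preserving automorphisms acts simply transitively on the $n$-simplices and has nilpotent vertex stabilizers.

Let $K_0,\dots,K_n$ be the stabilizers of the $(n-1)$-faces of a fixed $n$-simplex. We call $X$ \emph{split} if each $K_i$ is Abelian and, for all $a\neq c$, the inclusions of $K_a$ and $K_c$ in $K_a\times K_c$ extend to a homomorphism $\langle K_a,K_c\rangle\to K_a\times K_c$.
\end{definition}

Nothing is assumed about $G$ itself, which is almost simple in the main examples. No root system, Dynkin diagram or field appears in the definition. KMS and Kaufman--Oppenheim complexes are split: their $K_i$ lie in simple root groups, and the homomorphism reads off the two simple root coordinates. Our main result is the following.

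\begin{theorem}\label{thm:main}
Let $n\geq2$ and $0<\lambda<1$. Let $X$ be a split nilpotent coset complex of dimension $n$ and degree $\Delta$, with more than $\Delta^{n+1}$ simplices of dimension $n$. If all $1$-dimensional links of $X$ are one-sided $\lambda$-spectral expanders, then
\[
\Delta\geq(1/\lambda)^{n(n-1)}.
\]
\end{theorem}

KMS complexes of type $A_n$ match this bound up to lower order terms in the exponent.

\begin{corollary}\label{cor:main}
For $n\geq3$ and $0<\lambda\leq1/n$, let $D(n,\lambda)$ be the least $\Delta$ for which there are arbitrarily large split nilpotent coset complexes of dimension $n$ and degree at most $\Delta$ that are $\lambda$-local spectral expanders. Then
\[
(1/\lambda)^{n(n-1)}\leq D(n,\lambda)\leq(3/\lambda)^{n(n+1)}.
\]
In particular, $D(n,\lambda)=(1/\lambda)^{(1+o(1))n^2}$ as $n\to\infty$.
\end{corollary}

We do not prove a quadratic lower bound for arbitrary one-sided local spectral expanders. Our arguments need either nilpotent stabilizers or an algebraic structure, and the general question is left open.

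Theorem \ref{thm:main} is obtained from two statements with independent proofs:
\begin{itemize}
\item If $G$ is large, then some vertex stabilizer has a commutator that cannot be produced from fewer of the groups $K_i$.
\item A graded Lie algebra with such a commutator has quadratic dimension.
\end{itemize}

\subsection{A sharp finiteness theorem}

Without any spectral hypothesis, the two statements combine to an exact result about groups. It does not require splitting.

\begin{theorem}[See Section \ref{sec:degree}]\label{thm:groups}
Let $n\geq2$, let $p$ be a prime, and let $G$ be a group generated by subgroups $K_0,\dots,K_n$. Suppose that every $H_j=\langle K_i:i\neq j\rangle$ is a $p$-group of order less than $p^{n(n+1)/2}$. Then $G$ is finite and nilpotent, and $|G|\leq\prod_j|H_j|$.

For every $n\geq2$ and every $p$ there is an infinite group for which all the $H_j$ have order exactly $p^{n(n+1)/2}$.
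\end{theorem}

Some assumption on the structure of the $H_j$ is needed. In the infinite Coxeter group of type $\widetilde A_n$, any $n$ of the standard generators generate a group of order only $(n+1)!$.

\subsection{Algebraic complexes}

Many constructions, with or without a transitive group, work uniformly over finite fields: the top simplices are the points of a variety $\Omega$, and their vertices are given by morphisms $\pi_0,\dots,\pi_n$. If the general fiber of $\pi_j$ has dimension $g_j$, then the degree over $\F_q$ has order at least $q^{\max g_j}$. The same Lie algebra bound applies here.

\begin{theorem}[See Section \ref{sec:algebraic} for the definitions]\label{thm:algebraic}
Let $(\Omega;\pi_0,\dots,\pi_n)$ be a generically connected algebraic chamber system over $\C$, with $n\geq1$. If $\dim\Omega>\sum_jg_j$, then $\max_jg_j\geq n(n+1)/2$.
\end{theorem}

\subsection{KMS complexes of type $A_n$}\label{subsec:An}

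We describe the example that shows our bounds to be sharp. Write $e_{i,j}(x)$ for the elementary matrix with entry $x$ in position $(i,j)$. In $\SL_{n+1}(\F_q[t])$ put
\[
K_0=\{e_{n+1,1}(xt):x\in\F_q\},\qquad K_i=\{e_{i,i+1}(x):x\in\F_q\}\quad(1\leq i\leq n).
\]
Each $H_j$ is conjugate, by a monomial matrix over $\F_q(t)$, to the upper unitriangular group over $\F_q$. Hence $|H_j|=q^{n(n+1)/2}$. The group generated by all the $K_i$ is infinite. Indeed, the product $e_{1,2}(1)\cdots e_{n,n+1}(1)e_{n+1,1}(t)$ has trace $n+1+t$, whereas the trace of a matrix of finite order is algebraic over $\F_q$.

Let $n\geq3$, and let $q\geq5$ be odd. Reducing modulo irreducible polynomials of growing degree gives the congruence KMS complexes of \cite{GV}; see also \cite[Section 1.3]{OV}. They are arbitrarily large split nilpotent coset complexes of degree $q^{n(n+1)/2}$. Each $1$-dimensional link is either complete bipartite or the coset graph of the Heisenberg group over $\F_q$, whose second eigenvalue is $q^{-1/2}$ \cite{EJ,KO}. With $\lambda=q^{-1/2}$ the degree is therefore exactly $(1/\lambda)^{n(n+1)}$.

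\subsection{Organization}

Section \ref{sec:prelim} fixes notation for complexes and Lie rings. Section \ref{sec:finite} proves the finiteness criterion, and Section \ref{sec:lie} proves the dimension bounds for Lie algebras. Section \ref{sec:degree} translates spectral expansion into a rank condition and proves Theorems \ref{thm:main} and \ref{thm:groups} and Corollary \ref{cor:main}. Section \ref{sec:algebraic} treats algebraic complexes.

Several of our tools are classical. The passage from a nilpotent group to its graded Lie ring goes back to Magnus and Lazard, and its analogue for vector fields is Tanaka's symbol algebra \cite{Tan}. The relation between angles and commutator forms in groups of class two is due to Ershov and Jaikin-Zapirain \cite{EJ}; we prove the direction that we need. Counting dimensions by removing letters from the end of a word is in the spirit of Nisan's rank method \cite{Nis}.

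\section{Preliminaries}\label{sec:prelim}

Throughout, $[n]=\{0,\dots,n\}$. We write $I\setminus a$ for $I\setminus\{a\}$.

\subsection{High-dimensional expanders}

We weight a finite pure $n$-dimensional complex $X$, and each of its links, by the uniform measure on top simplices. A connected weighted graph is a \emph{one-sided $\lambda$-spectral expander} if the second largest eigenvalue of its random walk is at most $\lambda$. The complex $X$ is a \emph{$\lambda$-local spectral expander} if this holds for the $1$-skeleton of every link of dimension at least $1$, including $X$.

Suppose that a bipartite graph is a one-sided $\lambda$-spectral expander, with $\lambda\geq 0$. Let $f$ and $f'$ be complex functions of mean zero on its two sides, viewed as functions on the edges. The nonzero eigenvalues of the walk are, up to sign, the singular values of the averaging operator between the two sides. Therefore
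\begin{equation}\label{eq:mixing}
|\langle f,f'\rangle|\leq\lambda\,\|f\|\,\|f'\|.
\end{equation}

We also use the trickling down theorem, for the upper bound in Corollary \ref{cor:main} only.

\begin{theorem}[\cite{Opp}]\label{thm:trickle}
Let $X$ be a finite pure $n$-dimensional complex whose links of dimension at least $1$, including $X$, are connected. If all $1$-dimensional links are one-sided $\mu$-spectral expanders with $0\leq\mu<1/n$, then $X$ is a $\frac{\mu}{1-(n-1)\mu}$-local spectral expander.
\end{theorem}

\subsection{Coset complexes}

Given subgroups $K_0,\dots,K_n$ of a group, write
\[
G_I=\langle K_i:i\in I\rangle,\qquad H_j=G_{[n]\setminus j}.
\]
Now let $X$ and $G$ be as in Definition \ref{def:main}. Fix a top simplex $\sigma$, let $\sigma_I$ be its face obtained by deleting the vertices whose types lie in $I$, and let $K_i$ be the stabilizer of $\sigma_{\{i\}}$. The following facts are standard.

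\begin{lemma}\label{lem:coset}
The stabilizer of $\sigma_I$ is $G_I$. In particular:
\begin{enumerate}
\item $G$ is generated by the $K_i$, and $|G|$ is the number of $n$-simplices of $X$.
\item A vertex of type $j$ lies in exactly $|H_j|$ simplices of dimension $n$.
\item For $L=G_{\{a,c\}}$, the link of $\sigma_{\{a,c\}}$ is the bipartite graph on $L/K_a\sqcup L/K_c$ with one edge $\{gK_a,gK_c\}$ for each $g\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g\mapsto g\sigma$ identifies $G$ with the set of top simplices. Since types are preserved, $g\sigma$ contains $\sigma_I$ exactly when $g$ fixes $\sigma_I$. Connectivity of the links implies, by induction on $|I|$, that any two top simplices containing $\sigma_I$ are joined by a chain of such simplices in which consecutive ones share an $(n-1)$-face. A step in this chain replaces $g$ by $gk$ with $k\in K_i$ for some $i\in I$. So the stabilizer of $\sigma_I$ is $G_I$, and the three statements follow.
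\end{proof}

\subsection{Graded Lie rings}\label{subsec:liering}

Our commutator convention is $[x,y]=x^{-1}y^{-1}xy$, and $\gamma_m(H)$ denotes the lower central series of $H$. The group commutator makes
\[
\gr(H)=\bigoplus_{m\geq1}\gamma_m(H)/\gamma_{m+1}(H)
\]
a graded Lie ring; see \cite[Chapter 6]{Khu}. If $H$ is finite and nilpotent, then $|\gr(H)|=|H|$.

For any subgroup $S\leq H$ with a given generating set, $\gamma_m(S)$ is generated modulo $\gamma_{m+1}(S)$ by the left-normed commutators of length $m$ in the generators. Consequently, the image of $\gamma_m(G_J)$ in $\gr(H)$, for $G_J\leq H$, is the degree $m$ part of the Lie subring generated by the degree one images of the $K_j$ with $j\in J$.

\section{A finiteness criterion}\label{sec:finite}

This section reduces the global hypothesis that $G$ is large to a statement about one vertex stabilizer.

\begin{definition}
Let $|I|\geq2$, and suppose that $H=G_I$ is nilpotent. We call $H$ \emph{inessential} if, for every $m\geq1$,
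\[
\gamma_m(H)=\big\langle\gamma_m(G_{I\setminus a}):a\in I\big\rangle\,\gamma_{m+1}(H).
\]
Otherwise we call $H$ \emph{essential}.
\end{definition}

If $H$ is inessential, then so is each of its quotients, with respect to the images of the $K_i$.

\begin{proposition}\label{prop:finite}
Let $n\geq2$, and let $G$ be any group generated by subgroups $K_0,\dots,K_n$. If all the $H_j$ are finite, nilpotent and inessential, then $G$ is nilpotent and $|G|\leq\prod_j|H_j|$.
\end{proposition}

\begin{proof}
We use induction on the largest nilpotency class $c$ of the groups $H_j$. If $c=0$, then $G$ is trivial. Suppose that $c\geq1$, and set
\[
Z=\big\langle\gamma_c(G_J):J\subseteq[n],\ |J|=n-1\big\rangle.
\]

We first show that $Z$ is central in $G$. Let $|J|=n-1$ and $i\in[n]$. The set $J\cup\{i\}$ misses some $j$, so both $G_J$ and $K_i$ lie in $H_j$. Since $H_j$ has class at most $c$, the subgroup $\gamma_c(G_J)\leq\gamma_c(H_j)$ is central in $H_j$. It therefore commutes with $K_i$. As $i$ was arbitrary, it is central in $G$.

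Next, each $H_j$ is inessential and has $\gamma_{c+1}(H_j)=1$, so $\gamma_c(H_j)\leq Z$. It follows that $Z$ is the product of the central subgroups $\gamma_c(H_j)$, and
\[
|Z|\leq\prod_j|\gamma_c(H_j)|.
\]
The image of $H_j$ in $G/Z$ is a quotient of $H_j/\gamma_c(H_j)$. It is inessential and has class less than $c$. By induction, $G/Z$ is nilpotent and has order at most $\prod_j|H_j/\gamma_c(H_j)|$. Multiplying the two bounds completes the proof.
\end{proof}

\section{Dimension bounds for Lie algebras}\label{sec:lie}

In this section $\fg=\bigoplus_{m\geq1}\fg^{(m)}$ is a finite-dimensional graded Lie algebra over an arbitrary field, generated by subspaces $\fk_i\subseteq\fg^{(1)}$ indexed by a finite set. These subspaces need not be linearly independent. Let $\fg_J$ be the subalgebra generated by the $\fk_j$ with $j\in J$, so that $\fg_\emptyset=0$.

\begin{definition}
A nonempty set $J$ is \emph{essential} if $\fg_J\neq\sum_{a\in J}\fg_{J\setminus a}$.

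For an integer $r\geq1$, we say that $\fg$ satisfies the \emph{rank condition} $(R_r)$ if:
\begin{enumerate}
\item $[\fk_a,\fk_a]=0$ for all $a$;
\item for all $a\neq c$ and every linear functional $\psi$ on $\fg^{(2)}$, the bilinear form $(x,y)\mapsto\psi([x,y])$ on $\fk_a\times\fk_c$ is zero or has rank at least $r$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:lie}
Let $J$ be essential, with $|J|=k$. Then $\dim\fg_J\geq k(k+1)/2$. If $\fg$ satisfies $(R_r)$, then
\[
\dim\fg_J\geq r\,\frac{k(k-1)}{2}+k.
\]
\end{theorem}

We first find an element $b\in J$ such that $J\setminus b$ is still essential. We then show that adding $\fk_b$ back increases the dimension by an amount linear in $k$.

\subsection{Removing a generator}

\begin{lemma}\label{lem:descent}
Let $J$ be essential with $|J|\geq2$, and put $W=\sum_{a\in J}\fg_{J\setminus a}$. There are $b\in J$, a homogeneous element $y\in\fg_{J\setminus b}$ and $e\in\fk_b$ with $[y,e]\notin W$. For such $b$, the set $J\setminus b$ is essential.
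\end{lemma}

\begin{proof}
The space $W$ is a proper graded subspace of $\fg_J$ that contains every $\fk_a$ with $a\in J$. Left-normed brackets of generators span $\fg_J$, so $W$ cannot be stable under bracketing with all the generators. Thus $[y,e]\notin W$ for some homogeneous $y\in\fg_{J\setminus a}$ and some $e\in\fk_b$. If $a\neq b$, this bracket would lie in $\fg_{J\setminus a}$. Hence $a=b$.

If $J\setminus b$ were not essential, then $y$ would lie in $\sum_{a\in J\setminus b}\fg_{J\setminus\{a,b\}}$. This would give $[y,e]\in\sum_{a\in J\setminus b}\fg_{J\setminus a}\subseteq W$, a contradiction.
\end{proof}

\subsection{The module generated by the removed subspace}

Fix $J$, $b$, $y$ and $e$ as in Lemma \ref{lem:descent}, and put $\fh=\fg_{J\setminus b}$. The quotient $\fg_J/\fh$ is a graded right $\fh$-module under $v\cdot x=[v,x]$. The Jacobi identity reads
\begin{equation}\label{eq:jacobi}
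v\cdot[x,x']=(v\cdot x)\cdot x'-(v\cdot x')\cdot x.
\end{equation}
Let $V=\bigoplus_{\ell\geq1}V_\ell$ be the submodule generated by the image of $\fk_b$. Call the elements of $J\setminus b$ \emph{letters}. The space $V_\ell$ is spanned by the \emph{words}
\[
v\cdot x_1\cdots x_{\ell-1},\qquad v\in V_1,\quad x_i\in\fk_{a_i},
\]
where $a_1,\dots,a_{\ell-1}$ are letters, possibly repeated.

We say that a functional $\varphi\in V_\ell^*$ \emph{needs} the letter $a$ if it vanishes on all words in which $a$ is not among the $a_i$. If $\varphi\neq0$ needs $s$ letters, then $\ell\geq s+1$.

Let $m$ be the degree of $[y,e]$. Choose a functional on the degree $m$ part of $\fg_J$ that vanishes on the degree $m$ part of $W$ and is nonzero on $[y,e]$. It vanishes on $\fh$, and the image of $[y,e]=-[e,y]$ lies in $V$. So it induces a nonzero functional $\theta\in V_m^*$. A word without the letter $a$ is represented by an element of $\fg_{J\setminus a}\subseteq W$. Therefore
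\begin{equation}\label{eq:theta}
\theta\neq0\text{ needs all }|J|-1\text{ letters}.
\end{equation}
In particular, $m\geq|J|$. Since $V_\ell=0$ implies $V_{\ell+1}=0$, all of $V_1,\dots,V_m$ are nonzero, and
\begin{equation}\label{eq:weak}
\dim V\geq|J|.
\end{equation}

To use the rank condition we differentiate functionals. For $\ell\geq2$, $\varphi\in V_\ell^*$ and $x\in\fk_a$, where $a$ is a letter, define $\varphi_x\in V_{\ell-1}^*$ by $\varphi_x(v)=\varphi(v\cdot x)$. Set
\[
\Phi_a(\varphi)=\{\varphi_x:x\in\fk_a\},\qquad\rho_a(\varphi)=\dim\Phi_a(\varphi).
\]
If $\varphi\neq0$, then some $\Phi_a(\varphi)$ is nonzero. Moreover,
\begin{equation}\label{eq:needs}
\text{if $\varphi$ needs $c$ and $a\neq c$, then every element of $\Phi_a(\varphi)$ needs $c$.}
\end{equation}

\begin{lemma}\label{lem:rank}
Assume $(R_r)$. Every nonzero $\varphi\in V_\ell^*$ with $\ell\geq2$ satisfies $\sum_a\rho_a(\varphi)\geq r$.
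\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=2$, choose a letter $a$ with $\Phi_a(\varphi)\neq0$. The number $\rho_a(\varphi)$ is the rank of the nonzero form $(e',x)\mapsto\varphi([e',x]+\fh)$ on $\fk_b\times\fk_a$. This form comes from a functional on a subspace of $\fg^{(2)}$, which we may extend to $\fg^{(2)}$. So its rank is at least $r$.

Let $\ell\geq3$, and suppose that $\sum_a\rho_a(\varphi)<r$. Fix $v\in V_{\ell-2}$ and letters $a,c$. For $x\in\fk_a$ and $x'\in\fk_c$, equation \eqref{eq:jacobi} gives
\[
\varphi(v\cdot[x,x'])=\varphi_{x'}(v\cdot x)-\varphi_x(v\cdot x').
\]
If $a=c$, the left side is zero by the first part of $(R_r)$. If $a\neq c$, the right side is a bilinear form in $(x,x')$ of rank at most $\rho_c(\varphi)+\rho_a(\varphi)<r$. The left side is a linear functional of $[x,x']$, so the second part of $(R_r)$ forces it to vanish. Thus, in all cases,
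\[
\varphi_{x'}(v\cdot x)=\varphi_x(v\cdot x').
\]

Choose a letter $c$ and $x'\in\fk_c$ with $\varphi_{x'}\neq0$. The last identity says that $(\varphi_{x'})_x=(\varphi_x)_{x'}$. Hence $\Phi_a(\varphi_{x'})$ is a linear image of $\Phi_a(\varphi)$ for every $a$. We obtain $\sum_a\rho_a(\varphi_{x'})<r$, contrary to the induction hypothesis.
\end{proof}

The spaces $\Phi_a(\varphi)$ may be linearly dependent, so Lemma \ref{lem:rank} does not show that each $V_\ell$ has dimension at least $r$. The next proof turns a dependence to our advantage: it lets us lower the degree without losing a needed letter.

\begin{lemma}\label{lem:count}
Assume $(R_r)$. If a nonzero $\varphi\in V_\ell^*$ needs $s$ distinct letters, then
\[
\sum_{i<\ell}\dim V_i\geq rs.
\]
\end{lemma}

\begin{proof}
We use induction on $\ell$. There is nothing to prove if $s=0$, so assume that $s\geq1$. Then $\ell\geq2$.

Suppose first that the sum of the subspaces $\Phi_a(\varphi)\subseteq V_{\ell-1}^*$ is direct. By Lemma \ref{lem:rank}, $\dim V_{\ell-1}\geq r$. Choose any nonzero $\varphi_x$. By \eqref{eq:needs}, it needs at least $s-1$ letters. Induction gives $\sum_{i<\ell-1}\dim V_i\geq r(s-1)$, and the claim follows.

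Otherwise there are a letter $a$ and a nonzero functional
\[
\varphi'\in\Phi_a(\varphi)\cap\sum_{c\neq a}\Phi_c(\varphi).
\]
Since $\varphi'\in\Phi_a(\varphi)$, it needs every letter other than $a$ that $\varphi$ needs. If $\varphi$ needs $a$, then so does $\varphi'$, because it belongs to the sum on the right. Hence $\varphi'$ needs all $s$ letters, and induction applied to $\varphi'$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lie}}

We use induction on $k$. If $k=1$, then $\fg_J\neq0$, which is the assertion. For $k\geq2$, choose $b$ as in Lemma \ref{lem:descent}. Then $J\setminus b$ is essential, and
\[
\dim\fg_J\geq\dim\fg_{J\setminus b}+\dim V.
\]
In general $\dim V\geq k$, by \eqref{eq:weak}. Under $(R_r)$, Lemma \ref{lem:count} applied to \eqref{eq:theta}, together with $V_m\neq0$, gives $\dim V\geq r(k-1)+1$. Both bounds now follow from the induction hypothesis. \qed

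\section{The degree of nilpotent coset complexes}\label{sec:degree}

Let $I=[n]\setminus j$, and suppose that $H=G_I$ is finite, nilpotent and essential. By Section \ref{subsec:liering}, the quotient of $\gr(H)$ by the sum of the subrings generated by $(K_i)_{i\in I\setminus a}$, for $a\in I$, is a nonzero finite Abelian group. Choose a prime $p$ that divides its order. Let
\[
\fg=\gr(H)\otimes\F_p,
\]
and let $\fk_i$ be the image of $K_i$ in $\fg^{(1)}$. Then
\begin{equation}\label{eq:transfer}
I\text{ is essential for }\fg,\qquad|H|\geq p^{\dim\fg}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:groups}}

Suppose that some $H_j$ is essential. The prime in \eqref{eq:transfer} is then the given prime $p$, and Theorem \ref{thm:lie} gives $|H_j|\geq p^{n(n+1)/2}$. This is excluded by hypothesis. So all the $H_j$ are inessential, and Proposition \ref{prop:finite} applies. The group of Section \ref{subsec:An}, with $q=p$, proves the last assertion. \qed

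\subsection{From spectral expansion to the rank condition}

\begin{proposition}\label{prop:rank}
Let $X$ be a split nilpotent coset complex whose $1$-dimensional links are one-sided $\lambda$-spectral expanders, where $0<\lambda<1$. Let $H$ be one of the groups $H_j$, and let $p$ be a prime. Then $\fg=\gr(H)\otimes\F_p$ satisfies $(R_r)$, where $r$ is the least integer with $p^r\geq\lambda^{-2}$.
\end{proposition}

\begin{proof}
The groups $K_a$ are Abelian, so $[\fk_a,\fk_a]=0$. Let $a\neq c$, and let $\psi$ be a functional on $\fg^{(2)}$ whose form on $\fk_a\times\fk_c$ has rank $\rho\geq1$. We must show that $p^\rho\geq\lambda^{-2}$.

Put $L=\langle K_a,K_c\rangle$. Since $\gamma_m(L)\leq\gamma_m(H)$, the functional $\psi$ induces a homomorphism $\chi:\gamma_2(L)\to\F_p$ that is trivial on $\gamma_3(L)$. In particular, $\chi$ is invariant under conjugation by $L$. The pairing $\chi([x,y])$ on $K_a\times K_c$ is the pullback of the given form. Thus $\chi\neq0$, and
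\[
R=\{y\in K_c:\chi([x,y])=0\text{ for all }x\in K_a\}
\]
is a subgroup of index $p^\rho$ in $K_c$.

Because $X$ is split, $L/\gamma_2(L)\cong K_a\times K_c$. So each $g\in L$ has a unique expression $g=xyz$ with $x\in K_a$, $y\in K_c$ and $z\in\gamma_2(L)$. With $\zeta=e^{2\pi i/p}$, define
\[
f(xyz)=\zeta^{\chi(z)},\qquad f'(xyz)=\mathbf 1_R(y)\,\zeta^{\chi(z)}.
\]
For $y'\in K_c$ and $x'\in K_a$ we have
\[
xyz\cdot y'=x\,(yy')\,(y'^{-1}zy'),\qquad xyz\cdot x'=(xx')\,y\,\big([y,x']\,x'^{-1}zx'\big).
\]
The first identity shows that $f$ is a function on $L/K_c$. The second shows that $f'$ is a function on $L/K_a$, since $\chi([y,x'])=0$ whenever $y\in R$.

For uniform $g\in L$, the coordinates $x,y,z$ are independent and uniform. Hence $f$ and $f'$ have mean zero, and
\[
\|f\|=1,\qquad\|f'\|=p^{-\rho/2},\qquad\langle f,f'\rangle=p^{-\rho}.
\]
By Lemma \ref{lem:coset}(iii) and \eqref{eq:mixing}, we get $p^{-\rho/2}\leq\lambda$.
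\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:coset},
\[
|G|>\Delta^{n+1}\geq\prod_j|H_j|.
\]
Proposition \ref{prop:finite} shows that some $H=H_j$ is essential. Choose $p$ and $\fg$ as in \eqref{eq:transfer}, and $r$ as in Proposition \ref{prop:rank}. Theorem \ref{thm:lie}, with $k=n$, gives
\[
\Delta\geq|H|\geq p^{\,rn(n-1)/2+n}\geq\lambda^{-n(n-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
An unbounded family of degree at most $\Delta$ has members with more than $\Delta^{n+1}$ top simplices. So the lower bound follows from Theorem \ref{thm:main}.

For the upper bound, note that $1/\lambda+n\leq2/\lambda$. By Bertrand's postulate there is a prime $q$ with $4/\lambda^2\leq q\leq9/\lambda^2$. Take the congruence KMS complexes of Section \ref{subsec:An} over $\F_q$. By Theorem \ref{thm:trickle} they are local spectral expanders with parameter
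\[
\frac1{\sqrt q-(n-1)}\leq\lambda.
\]
Their degree is $q^{n(n+1)/2}\leq(3/\lambda)^{n(n+1)}$.
\end{proof}

\section{Algebraic chamber systems}\label{sec:algebraic}

We now replace the group by a variety and commutators by brackets of vector fields.

\begin{definition}
An \emph{algebraic chamber system} consists of an irreducible complex variety $\Omega$ and dominant morphisms $\pi_j:\Omega\to V_j$ for $j\in[n]$. We write $g_j=\dim\Omega-\dim V_j$.

Let $U\subseteq\Omega$ be dense and Zariski open. An \emph{$i$-panel of $U$} is an irreducible component of a fiber of $(\pi_j)_{j\neq i}$ restricted to $U$. Lying in a common panel generates an equivalence relation on $U$. The system is \emph{generically connected} if, for every such $U$, some equivalence class contains a nonempty Zariski open set.
\end{definition}

Thus generic connectivity says that general simplices can be joined by varying one vertex at a time in an irreducible family, while avoiding any prescribed proper subvariety.

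\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Let $E=\C(\Omega)$, and let $\cD$ be the space of $\C$-derivations of $E$. It has dimension $\dim\Omega$ over $E$. Let $\cD^j$ consist of the derivations that vanish on $\C(V_j)$. This is an $E$-subspace of dimension $g_j$, closed under brackets. Define
\[
\cD_i=\bigcap_{j\neq i}\cD^j,\qquad F_0=0,\qquad F_1=\sum_i\cD_i,\qquad F_{m+1}=F_m+E\,[F_m,F_1].
\]
The Jacobi identity gives $[F_\ell,F_m]\subseteq F_{\ell+m}$. In particular, $F=\bigcup_mF_m$ is closed under brackets.

We claim that $F=\cD$. Choose a smooth dense open set $U$ on which $F$ is a subbundle of the tangent bundle and each map $(\pi_j)_{j\neq i}$ has constant rank. By the Frobenius theorem, $F$ defines a holomorphic foliation of $U$. Each panel of $U$ is a connected submanifold tangent to $F$, so it lies in one leaf. Hence each equivalence class lies in one leaf. A leaf of positive codimension has measure zero, so generic connectivity proves the claim.

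Now let $\fg=\bigoplus_{m\geq1}F_m/F_{m-1}$. The identity
\[
[f\partial,\partial']=f[\partial,\partial']-\partial'(f)\,\partial
\]
shows that the induced bracket is $E$-bilinear. So $\fg$ is a graded Lie algebra over $E$, of dimension $\dim\Omega$, generated by the subspaces $\fk_i=\cD_i$. The subalgebra $\fg_{[n]\setminus j}$ lies in the associated graded space of $\cD^j$. Therefore
\[
\dim_E\fg_{[n]\setminus j}\leq g_j.
\]
If $\dim\Omega>\sum_jg_j$, then $[n]$ is essential. By Lemma \ref{lem:descent}, some $[n]\setminus j$ is essential. Theorem \ref{thm:lie} gives $g_j\geq n(n+1)/2$.
\end{proof}

\begin{remark}
Suppose that the system is defined over $\mathbb Q$ and that $(\pi_0,\dots,\pi_n)$ is an embedding. In large characteristic, the points of $\Omega(\F_q)$ are then the top simplices of a partite complex. By the Lang--Weil estimates \cite{LW}, it has $(1+o(1))q^{\dim\Omega}$ top simplices and $O(q^{\dim V_j})$ vertices of type $j$. Under the hypotheses of Theorem \ref{thm:algebraic}, its degree is therefore at least $c\,q^{n(n+1)/2}$ for all large $q$, where $c>0$ depends only on the system. Up to this constant, that is the degree of the KMS complexes of type $A_n$.
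\end{remark}

\end{document}
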